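\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newcommand{\UC}{\mathcal{UC}}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\rk}{\mathrm{r}}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Band}{Band}

\title{Sharp thresholds for auxiliary variables in\\ CNF Knowledge Compilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A CNF is a good compiled form of a boolean function if one fixed polynomial-time method refutes all its unsatisfiable instantiations. Gwynne and Kullmann graded such CNFs by the hierarchies $\PC_k \subset \UC_k \subseteq \WC_k$. They showed that going down one level can cost exponentially many clauses if auxiliary variables are forbidden, and conjectured that auxiliary variables do not change this.

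We find a sharp threshold in the number of auxiliary variables. Every $F \in \UC_k$ of length $\ell$ has a $\UC_j$-representation of length $O(\ell^{\lceil k/j \rceil})$. For $k > j$ and every $\eta > 0$, there are $F$ for which every such representation with at most $\ell^{\lceil k/j \rceil - \eta}$ variables has $2^{\ell^{\Omega(1)}}$ clauses. From $\UC_k$ to $\PC_j$ the threshold exponent is $\lceil (k+1)/j \rceil$, and from $\WC_k$ to $\UC_j$ it is $k$ for every $j \ge 2$. The lower bounds put no condition on how the auxiliary variables are used. The upper bounds are for the relative condition, where only original variables are instantiated. For these pairs of classes we thus prove the conjectured separation as far as it holds under the relative condition; the full conjecture remains open. We also show that refutability by $k$-resolution is decidable in polynomial time for every fixed $k$, which was open for $k \ge 3$.
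\end{abstract}

\tableofcontents

\section{Introduction}

A clause-set $F$ implies a clause $C$ iff falsifying $C$ makes $F$ unsatisfiable. So clausal entailment is easy for $F$ as soon as some fixed polynomial-time method refutes all unsatisfiable instantiations of $F$. For unit-clause propagation this gives the class $\UC$ of del Val \cite{dV}. Stronger methods allow shorter clause-sets. In Knowledge Compilation, and in the design of SAT encodings, one wants to know how much shorter.

\subsection{Hierarchies and auxiliary variables}

Gwynne and Kullmann \cite{GK,GKJ} study three hierarchies. For $\UC_k$ the method is the reduction $\rk_k$, where $\rk_1$ is unit-clause propagation and $\rk_2$ is failed-literal elimination. For $\PC_k$ the reduction $\rk_k$ must also find all forced literals. For $\WC_k$ the method is $k$-resolution. The main theorem of \cite{GK} separates $\UC_{k+1}$ from $\WC_k$ exponentially, for \emph{equivalent} clause-sets.

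Practical encodings use auxiliary variables, and then there are two ways to state the requirement. The \emph{absolute condition} considers all partial assignments, and the \emph{relative condition} only those to the original variables. Under the relative condition all levels above $0$ collapse polynomially, and \cite[Subsection 9.4.3]{GK} asks for a finer picture. Under the absolute condition, the strong form of the Main Conjecture of \cite{GK} says that no class polynomially simulates a class which it does not contain.

\subsection{Mapping the hierarchies}

We write $n(F)$, $c(F)$ and $\ell(F)$ for the numbers of variables, clauses and literal occurrences. A \emph{$\C$-representation} is one that meets the relative condition for $\C$ (Definition \ref{def:rep}). Lower bounds for these hold also under the absolute condition. All levels are fixed constants.

\begin{defi}
Consider classes $\C, \C'$ and $\theta \ge 1$.
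\begin{itemize}
\item $\C$ \textbf{admits exponent $\theta$ in $\C'$} if every $F \in \C$ has a $\C'$-representation of length $O(\ell(F)^\theta)$.
\item $\C$ \textbf{requires exponent $\theta$ in $\C'$} if for every $\eta > 0$ there is a polytime-computable sequence $F_m \in \C$, with $n(F_m)$ and $\ell(F_m)$ both $\Theta(m^2)$, such that every $\C'$-representation of $F_m$ with at most $\ell(F_m)^{\theta - \eta}$ variables has $2^{m^{\Omega(1)}}$ clauses.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:main}
In each of the following cases, $\C$ both admits and requires exponent $\theta$ in $\C'$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
& $\C$ & $\C'$ & range & $\theta$ \\ \hline
(a) & $\UC_k$ & $\UC_j$ & $k > j \ge 1$ & $\lceil k/j \rceil$ \\
(b) & $\UC_k$ or $\PC_{k+1}$ & $\PC_j$ & $k \ge j \ge 1$ & $\lceil (k+1)/j \rceil$ \\
(c) & $\WC_k$ & $\UC_j$ or $\PC_{j+1}$ & $k, j \ge 2$ & $k$
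\end{tabular}
\end{center}
\end{thm}

So the step from $\UC_{k+1}$ to $\UC_k$, or from $\UC_k$ to $\PC_k$, is exponential with $\ell^{2-\eta}$ variables and quadratic with $O(\ell^2)$ variables. By (c), no constant depth of look-ahead brings the exponent for $\WC_k$ below $k$. With $\WC_j$ as the target we have the following.

\begin{thm}\label{thm:wc}
For $k > j \ge 1$, $\WC_k$ requires exponent $k/j$ in $\WC_j$, and $\UC_{j+2}$ requires exponent $1 + 1/j$ in $\WC_j$. For $j \ge 3$, $\UC_{j+1}$ admits exponent $1$ in $\WC_j$.
\end{thm}

We stress what is not proved. The strong Main Conjecture concerns polynomially many auxiliary variables. We obtain its conclusion only below the threshold, and so for unrestricted representations we obtain only the polynomial lower bound $\ell^{\theta - \eta}$ on the length. By the upper bounds in Theorem \ref{thm:main}, going further must use assignments to the auxiliary variables.

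\subsection{Finding hard clause-sets}

The known route to lower bounds with auxiliary variables translates propagation into monotone circuits \cite{BKNW}. Simulating $\rk_j$ on a clause-set of length $S$ takes about $S^j$ intermediate facts, while about $\ell^k$ facts suffice for $F \in \UC_k$. Comparing these numbers cannot give an exponent above $k/j$, which tends to $1$ for adjacent levels. We therefore treat the nested probes of $\rk_j$ one at a time.

Our clause-sets choose a value for each vertex of a graph. If a representation has few variables, then a typical literal determines the values of only a few vertices. It may carry partial information on other vertices, and nested probes could add up these fractions. To prevent this, the graph contains many disjoint copies of a smaller graph. On one copy the outermost probe carries almost no information, and there the argument starts again, with one level less.

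\subsection{Earlier work}

The separations in \cite{GK,BBC,KS} concern clause-sets without auxiliary variables. The passage from $\UC_1$ to $\PC_1$ under the relative condition is in \cite{BBC}, and the general collapse is announced in \cite{GK}; our upper bounds are versions of it with optimal exponents.

For a single level, our lower bound argument is of the kind developed in the approximation method \cite{Ra,AB} and in dag-like lifting \cite{GGKS,LMMPZ}, where nearly tight exponents are known \cite{RFJNP}. From this line of work we take the removal of exceptional points and the fixing of heavy coordinates (see also \cite{GLMWZ}). Moving a violated parity constraint through a graph is the usual robber strategy for Tseitin formulas \cite{GTT}. What is new is the descent through the levels, and the resulting exact thresholds.

\subsection{Overview on results}

Sections \ref{sec:prelim} and \ref{sec:measure} give the definitions, Section \ref{sec:upper} the upper bounds, and Section \ref{sec:graphs} the hard clause-sets. Section \ref{sec:method} develops the lower bound method, and Section \ref{sec:sep} proves Theorems \ref{thm:main} and \ref{thm:wc}. Two results may be of use on their own:
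\begin{enumerate}
\item Theorem \ref{thm:kres} decides refutability by $k$-resolution in polynomial time.
\item Theorem \ref{thm:method} constructs partial assignments that $\rk_j$ cannot refute, for any clause-set with few variables and subexponentially many clauses.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

A clause is a set of literals without a complementary pair, $\bot$ is the empty clause, and $\ol{C} := \{\ol{x} : x \in C\}$. We often write clauses as implications. The variables of a clause-set $F$ are $\var(F)$, and the literals over them are $\lit(F)$. A partial assignment $\vp$ is identified with the set of literals it makes true, and $\vp * F$ is the result of applying it. A set $\Delta$ of literals \emph{falsifies} $C$ if $\ol{C} \subseteq \Delta$. A \emph{model} is a total satisfying assignment. We use $[m] := \{1,\dots,m\}$, and logarithms are to base $2$.

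A clause-set $G$ with $\var(F) \subseteq \var(G)$ is a \emph{CNF-representation} of $F$ if the models of $F$ are exactly the restrictions of the models of $G$.

We use McDiarmid's inequality \cite{McD}: if $Z$ is a function of independent random variables, and changing the $i$-th one changes $Z$ by at most $q_i$, then $\Pr[Z \le \mathbb{E}Z - \beta] \le \exp(-2\beta^2 / \sum_i q_i^2)$.

\section{Measuring inference effort}\label{sec:measure}

This section recalls the two refutation methods, and puts each into the form in which we use it.

\subsection{The reductions $\rk_k$ and closed sets}

The reduction $\rk_0$ sets no literal. For $k \ge 1$, $\rk_k$ repeatedly sets a literal $x$ to true if $\rk_{k-1}$ refutes the result of setting $x$ to false. A reduction \emph{refutes} a clause-set if it arrives at the empty clause.

\begin{defi}
Consider a clause-set $G$ and \textbf{probe sets} $\Lambda_1, \Lambda_2, \ldots \subseteq \lit(G)$. A set $\Delta \subseteq \lit(G)$ is \textbf{$0$-closed} if it contains no complementary pair and falsifies no clause of $G$. For $i \ge 1$ it is \textbf{$i$-closed} if it is $0$-closed, and for every $x \in \Lambda_i \setminus \Delta$ the set $\Delta \cup \{\ol{x}\}$ is contained in an $(i-1)$-closed set. Unless stated otherwise, all $\Lambda_i$ equal $\lit(G)$.
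\end{defi}

A closed set stays closed when clauses are removed or probe sets are made smaller. With the full probe sets, $1$-closed means that no clause is falsified or unit, and for $i \ge 1$ an $i$-closed set is $(i-1)$-closed.

\begin{lem}\label{lem:closed}
If $\rk_i$ does not refute $\vp * G$, then $\vp$ together with the literals set by $\rk_i$ is $i$-closed. If $\vp$ is contained in an $i$-closed set $\Delta$, then $\rk_i$ does not refute $\vp * G$, and sets only literals of $\Delta$.
\end{lem}
\begin{proof}
Both claims are clear for $i = 0$. By induction, a partial assignment $\psi$ lies in an $(i-1)$-closed set iff $\rk_{i-1}$ does not refute $\psi * G$. So the first claim is the stopping condition of $\rk_i$. For the second, if $\psi \subseteq \Delta$ and $x \notin \Delta$, then $\psi \cup \{\ol{x}\}$ lies in an $(i-1)$-closed set, and thus $\rk_i$ cannot extend $\psi$ by $x$.
\end{proof}

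\subsection{Deciding $k$-resolution}

In \emph{$k$-resolution} \cite{KB}, every step has a parent that is \emph{short}, that is, of length at most $k$. Refutability is decidable in polynomial time for $k = 2$ \cite{BKB}, and the case $k \ge 3$ is reported as open in \cite[Subsection 3.3]{GK}. Kullmann \cite{Ku} decides a stronger calculus, in which long clauses may propagate. The exact calculus is obtained by allowing long clauses only as conflict clauses. The proof uses the standard conflict analysis of clause learning \cite{BKS}.

\begin{defi}
For a set $S$ of short clauses, a clause $C$ \textbf{follows from $S$} (relative to $F$) if unit-clause propagation with the clauses of $S$, started from $\ol{C}$, falsifies a clause of $F \cup S$. Let $S_k(F)$ be the least set of short clauses over $\var(F)$ that contains every short clause following from it.
\end{defi}

\begin{thm}\label{thm:kres}
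A short clause $C$ over $\var(F)$ is in $S_k(F)$ iff $k$-resolution derives a subclause of $C$ from $F$. Hence for fixed $k$ it is decidable in polynomial time whether $F$ has a $k$-resolution refutation.
\end{thm}
\begin{proof}
We show by induction that every derivable clause follows from $S_k(F)$; then so do its superclauses. This is clear for clauses of $F$. Let $C$ be the resolvent of $D \ni \ol{x}$ and a short $D' \ni x$. By induction $D' \in S_k(F)$. Propagation from $\ol{C}$ sets $x$ by $D'$, so it reaches $\ol{D}$, and then a conflict.

Conversely, let $S$ be the set of derivable short clauses. Subclauses propagate at least as well as their superclauses, so it suffices to show that every $C$ following from $S$ has a derivable subclause. Start with the falsified clause. Go through the propagated literals $x$ in reverse order, and whenever the current clause contains $\ol{x}$, resolve it with the clause of $S$ that set $x$. The current clause stays falsified, so each step has exactly one clash, and it has a short parent. At the end only literals of $C$ remain.

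There are $O(n(F)^k)$ short clauses, so $S_k(F)$ is computed by polynomially many runs of unit-clause propagation. It remains to check whether $\bot \in S_k(F)$.
\end{proof}

\subsection{The three hierarchies}

\begin{defi}\label{def:rep}
Let $G$ be a CNF-representation of $F$, and let $\vp$ range over the partial assignments to $\var(F)$.
\begin{enumerate}
\item $G$ is a \textbf{$\UC_k$-representation} if $\rk_k$ refutes $\vp * G$ whenever $\vp * F$ is unsatisfiable.
\item $G$ is a \textbf{$\WC_k$-representation} if the same holds for $k$-resolution.
\item A $\UC_k$-representation is a \textbf{$\PC_k$-representation} if, whenever $\vp * F$ is satisfiable, $\rk_k$ applied to $\vp * G$ sets all literals implied by $\vp * F$.
\end{enumerate}
The classes $\UC_k$, $\WC_k$, $\PC_k$ consist of those $F$ which are such a representation of themselves.
\end{defi}
Remarks:
\begin{enumerate}
\item The absolute condition asks that $G$ itself belongs to the class. It implies the condition above.
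\item Every $\UC_k$-representation is a $\PC_{k+1}$-representation, and so $\PC_k \subseteq \UC_k \subseteq \PC_{k+1}$.
\end{enumerate}

\section{Short representations}\label{sec:upper}

All our upper bounds use two standard constructions.

First, $F^{(3)}$ arises from $F$ by splitting every clause of length at least $4$ into the usual chain of ternary clauses with new variables. It has length $O(\ell(F))$, and unit-clause propagation along a chain simulates the original clause. By induction on $i \ge 1$, an $i$-closed set for $F^{(3)}$ restricts to an $i$-closed set for $F$.

Second, $\Def_t(F)$ defines a new variable $z_A$ as the conjunction of $A$, for every sequence $A$ of at most $t$ literals from $\lit(F)$. It consists of the clauses $z_A \to a$ for $a \in A$, and of the clause $\{z_A\} \cup \ol{A}$. If $A$ contains a complementary pair, the last clause is replaced by $\{\ol{z_A}\}$. We write $Ax$ for $A$ extended by $x$.

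\subsection{Packing several probes into one}

\begin{lem}\label{lem:pack}
The class $\UC_{jt}$ admits exponent $t$ in $\UC_j$, and $\PC_{jt}$ admits exponent $t$ in $\PC_j$.
\end{lem}
\begin{proof}
We construct a CNF-representation $G$ of $F$ such that every $j$-closed set for $G$ restricts to a $jt$-closed set for $F$. By Lemma \ref{lem:closed} this gives both claims. Passing to $F^{(3)}$, we may assume that all clauses have between one and three literals. Let $G$ consist of $F$, $\Def_t(F)$, and all the following clauses in which the sequences have length at most $t$:
\[
(1)\ z_A \to z_{Ax} \vee z_{A\ol{x}}, \quad
(2)\ z_{Axy} \to z_{Ay}, \quad
(3)\ z_{A\ol{x}} \to \bigvee_{y \in C \setminus \{x\}} z_{Ay} \ \ (x \in C \in F).
\]
They follow from $F$ and the definitions, and $\ell(G) = O(\ell(F)^t)$. For an $i$-closed $\Delta$ with $i \ge 1$, and for $|A| < t$, put $\Gamma_A := \{\ol{y} : \ol{z_{Ay}} \in \Delta\}$. For the empty sequence this is $\Delta \cap \lit(F)$. We show by induction on $it - |A|$:
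\[
\text{if } \ol{z_A} \notin \Delta, \text{ then } \Gamma_A \text{ is } (it - |A|)\text{-closed for } F.
\]
By (1) there is no complementary pair in $\Gamma_A$. By (3) a falsified clause would produce one. Now let $\ol{x} \notin \Gamma_A$, that is, $\ol{z_{Ax}} \notin \Delta$. We have to extend $\Gamma_A \cup \{x\}$ to a set that is closed at the next lower level.
\begin{itemize}
\item If $|A| < t-1$, take $\Gamma_{Ax}$. It contains $x$, and by (2) it contains $\Gamma_A$.
\item If $|A| = t-1$ and $i \ge 2$, take an $(i-1)$-closed $\Delta' \supseteq \Delta \cup \{z_{Ax}\}$. By the defining clauses, $\Delta'$ contains the literals of $Ax$, and then $\Gamma_A$. By induction $\Delta' \cap \lit(F)$ is $(i-1)t$-closed.
\item If $|A| = t-1$ and $i = 1$, then $\Gamma_A \cup \{x\}$ is $0$-closed. Indeed a falsified clause would contain $\ol{x}$, and (3) would give $\ol{z_{Ax}} \in \Delta$. \qedhere
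\end{itemize}
\end{proof}

\subsection{Storing short clauses}

The next lemma serves for an upper bound, and in Section \ref{sec:sep} also for a lower bound.

\begin{lem}\label{lem:store}
Consider $F \cup \Def_k(F)$, with $\Lambda_1 := \lit(F)$ and with $\Lambda_2$ the set of all $\ol{z_A}$. If a partial assignment $\vp$ to $\var(F)$ lies in a $2$-closed set $\Delta$, then $\vp * F$ has no $k$-resolution refutation. In particular $\WC_k$ admits exponent $k$ in $\UC_2$.
\end{lem}
\begin{proof}
We show for every $C$ derivable from $\vp * F$ that no $1$-closed set contains $\Delta \cup \ol{C}$. For short $C$, with $A$ listing $\ol{C}$, this implies $\ol{z_A} \in \Delta$, since a $1$-closed set containing $z_A$ contains $\ol{C}$. For $C = \bot$ the unit clause $\{z_A\}$ would then be falsified.

For $C \in \vp * F$, the set $\Delta \cup \ol{C}$ falsifies a clause of $F$. Let $C$ be the resolvent of $D \ni \ol{x}$ and a short $D' \ni x$, and suppose that $\Delta' \supseteq \Delta \cup \ol{C}$ is $1$-closed. With $A$ listing $\ol{D'}$, we have $\ol{z_A} \in \Delta$ by induction. The clause $\{z_A\} \cup D'$ gives $x \in \Delta'$. So $\ol{D} \subseteq \Delta'$, contradicting the claim for $D$.
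\end{proof}

\subsection{Saving one level by splitting clauses}

\begin{lem}\label{lem:split}
If all clauses of $F$ have length at most $k$ and $\rk_{k+1}$ refutes $F$, then $k$-resolution refutes $F$. Hence for $k \ge 3$ the class $\UC_{k+1}$ admits exponent $1$ in $\WC_k$.
\end{lem}
\begin{proof}
Let $S := S_k(F) \supseteq F$, and assume $\bot \notin S$. For a short clause $C \notin S$, propagation with $S$ from $\ol{C}$ ends in a $1$-closed set $\Gamma_C$. We show by induction on $i \le k+1-|C|$ that $\Gamma_C$ is $i$-closed for $F$. Let $i \ge 2$, so $|C| < k$, and let $x \notin \Gamma_C$. If $\ol{x} \in \Gamma_C$, then $\Gamma_C$ itself is the required $(i-1)$-closed set. Otherwise $C \cup \{x\} \notin S$, since that clause would have set $x$, and we take $\Gamma_{C \cup \{x\}}$. So $\Gamma_\bot$ is $(k+1)$-closed, a contradiction. For the second claim use $F^{(3)}$.
\end{proof}

\section{Clause-sets from graphs}\label{sec:graphs}

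The hard clause-sets choose values for the vertices of a graph, two vertices at a time. We first define them, and then show that for suitable graphs they lie in the right classes.

\subsection{The construction}

For a connected graph $B$ with at least two vertices, its \emph{double} $H$ has \emph{twins} $(P,1), (P,2)$ for each vertex $P$ of $B$. Two distinct vertices of $H$ are adjacent iff their first components are equal or adjacent.

\begin{defi}
The clause-set $F(B,m)$ has variables $x_{ua}$ for vertices $u$ of $H$ and $a \in [m]$, and variables $e_{ua,vb} = e_{vb,ua}$ for edges $uv$ of $H$ and $a, b \in [m]$. For a \textbf{value} $c = (c_1,c_2) \in [m]^2$ of $P$ we write $y_{Pc} := e_{(P,1)c_1,(P,2)c_2}$. The clauses are:
\begin{enumerate}
\item the \textbf{choice clause} $\{y_{Pc} : c \in [m]^2\}$, for every $P$;
\item $y_{Pc} \to x_{(P,1)c_1}$ and $y_{Pc} \to x_{(P,2)c_2}$, for all $P, c$;
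\item $x_{ua} \wedge x_{vb} \to e_{ua,vb}$, for all edges $uv$ between non-twins and all $a, b$.
\end{enumerate}
\end{defi}

For fixed $B$, the length and the number of variables are $\Theta(m^2)$. Every point $p \in [m]^{V(H)}$ has a \emph{canonical model}, in which exactly the variables $x_{up_u}$ and $e_{up_u,vp_v}$ are true. Conversely, every model makes all these variables true for some $p$.

In what follows some choice clauses may be omitted. Let $\Delta$ be $1$-closed. A value $c$ of $P$ is \emph{available} if $\ol{y_{Pc}} \notin \Delta$. Values of two adjacent vertices of $B$ are \emph{compatible} if none of the four $e$-variables between them is false in $\Delta$. A \emph{solution on} $U \subseteq V(B)$ assigns available values to $U$, compatible along all edges inside $U$.

\begin{lem}\label{lem:extend}
If a $1$-closed $\Delta$ has a solution on the set of vertices whose choice clause is present, then $\Delta$ extends to a model.
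\end{lem}
\begin{proof}
Set the chosen $y$-variables and their $x$-variables to true; none of them is false in $\Delta$. Set the other unassigned $x$- and $y$-variables to false, and the remaining variables to true. Only a clause $x_{ua} \wedge x_{vb} \to e_{ua,vb}$ with $\ol{e_{ua,vb}} \in \Delta$ could be violated. If one premise is true in $\Delta$, then the other is false in $\Delta$. Otherwise, by compatibility, they were not both chosen.
\end{proof}

\subsection{Towers and bands}

Fix a number $L$, to be chosen later.

\begin{defi}
A graph is \textbf{$t$-robust} if removing any set of at most $t$ vertices leaves a non-empty connected graph. It has \textbf{type $(t_1,\dots,t_j)$} if it is $t_j$-robust and, in case $j \ge 2$, contains $L$ disjoint induced subgraphs of type $(t_1,\dots,t_{j-1})$.
\end{defi}

If $B$ has type $(t_1,\dots,t_j)$, then its double has type $(2t_1+1,\dots,2t_j+1)$, because removing $2t+1$ vertices removes at most $t$ complete pairs of twins.

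\begin{defi}
For $t_i \ge 1$ the \textbf{tower} $\Tow(t_1)$ is the complete graph on $t_1+1$ vertices, one of which is its root. For $\Tow(t_1,\dots,t_j)$ take $L$ disjoint copies of $\Tow(t_1,\dots,t_{j-1})$ and join their roots by a path. Then add $t_j$ new vertices, each adjacent to all other vertices, and make one of them the root.

The \textbf{band} $\Band(k,h)$ has vertex set $[h]$, with $i, i'$ adjacent iff $0 < |i - i'| \le k$.
\end{defi}

A tower $\Tow(t_1,\dots,t_j)$ has type $(t_1,\dots,t_j)$: after removing at most $t_j$ vertices, either a new vertex remains, or exactly the path of copies remains. The band $\Band(k,kL^{j-1})$ has type $(k-1,\dots,k-1)$ with $j$ entries, as one sees by cutting it into $L$ intervals.

\begin{examp}
$\Tow(1,1)$ is a path with a pendant edge at each vertex, plus one vertex adjacent to everything. By the next lemma its clause-sets are in $\UC_3$. We shall see that level $2$ needs almost $\ell^2$ variables for them, and not just $\ell^{3/2}$.
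\end{examp}

\begin{lem}\label{lem:tower}
Let $B = \Tow(t_1,\dots,t_j)$ and $k = t_1 + \dots + t_j$. Then $F(B,m) \in \UC_{k+1}$. The clause-set $F^-(B,m)$, obtained by omitting the choice clause of the root, is in $\UC_k$.
\end{lem}
\begin{proof}
Say that a set $U$ of vertices with choice clauses has \emph{rank} $i$ if every $i$-closed set has a solution on $U$. A single vertex has rank $1$.

Let $\Delta$ be $i$-closed with $i \ge 2$, and let $c$ be an available value of $P$. There is an $(i-1)$-closed $\Delta' \supseteq \Delta \cup \{y_{Pc}\}$. By unit-clause propagation, all values of neighbours of $P$ that are available in $\Delta'$ are compatible with $c$. So a solution for $\Delta'$ on a set not containing $P$, extended by $c$, is a solution for $\Delta$. In particular, adding a vertex raises the rank by at most $1$.

We show by induction on $j$ that $B$ without its root has rank $k$. For $j = 1$ it has $t_1$ vertices. For $j \ge 2$ let $i := k - t_j + 1 \ge 2$, and let $\Delta$ be $i$-closed. Choose an available value for the root of the last copy. The corresponding $\Delta'$ has a solution on the rest of this copy, by induction, and an available value for the root of the preceding copy. Continue with that value, starting again from $\Delta$. This gives a solution on the whole path of copies, which therefore has rank $i$. Adding the $t_j - 1$ new non-root vertices gives rank $k$.

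Adding the root gives rank $k+1$. Now apply Lemmas \ref{lem:closed} and \ref{lem:extend}.
\end{proof}

\begin{lem}\label{lem:band}
For $h \ge k \ge 2$ we have $F := F(\Band(k,h),m) \in \WC_k$.
\end{lem}
\begin{proof}
Let $\vp * F$ be unsatisfiable, and let $F'$ be $F$ plus the unit clauses of $\vp$. It suffices to show $\bot \in S := S_k(F')$, since applying $\vp$ to a $k$-resolution refutation of $F'$ yields one of $\vp * F$. We may assume that unit-clause propagation does not refute $F'$, and ends in $\Delta$. By Theorem \ref{thm:kres}, $S$ contains the unit clauses of $\Delta$, the binary clauses of $F$, and $\{\ol{x_{ua}}, \ol{x_{vb}}\}$ for every non-twin $\ol{e_{ua,vb}} \in \Delta$.

For $0 \le i \le h$ put $i^+ := \min(i+k,h)$. Let $\alpha$ assign values to $\{i+1,\dots,i^+\}$, and suppose that $\alpha$ does not extend to a solution on $[i^+]$. We show by induction on $i$ that the clause $C_\alpha$, consisting of the literals $\ol{y_{P\alpha(P)}}$, is in $S$.

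If $\alpha$ contains an unavailable value or two incompatible values, then propagation from $\ol{C_\alpha}$ gives a conflict. This covers $i = 0$. Otherwise consider a value $c$ of vertex $i$. If $c$ is unavailable, or incompatible with a value of $\alpha$, then propagation sets $\ol{y_{ic}}$. If not, let $\alpha'$ consist of $c$ and the values of $\alpha$ up to vertex $(i-1)^+$. Then $\alpha'$ does not extend to a solution on $[(i-1)^+]$, because vertex $i+k$ has no neighbour below $i$. So $C_{\alpha'} \in S$, and again $\ol{y_{ic}}$ is set. Thus the choice clause of $i$ is falsified, and $C_\alpha \in S$.

By Lemma \ref{lem:extend} there is no solution on $[h]$. So the case $i = h$ gives $\bot \in S$.
\end{proof}

\section{The lower bound method}\label{sec:method}

In this section $H = (V,E)$ is a fixed connected graph of minimum degree at least $2$, and $m$ is large. Subsection \ref{sec:tests} introduces random parity constraints on $H$. Subsection \ref{sec:spread} gives the one probabilistic estimate needed, and Subsection \ref{sec:construct} constructs the closed sets.

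\subsection{Labels, frames and tests}\label{sec:tests}

Fix $\chi : V \to \{0,1\}$ with odd sum. A \emph{label} of $v$ assigns bits to the edges at $v$, with sum $\chi(v)$ modulo $2$. For $\tau : E \to \{0,1\}$ let $\tau_v$ be its restriction to the edges at $v$. The $\tau_v$ cannot all be labels, since every edge is counted twice.

We call $\tau$ a \emph{near-solution} if $\tau_v$ is a label for all vertices $v$ but one, the \emph{defect} $d(\tau)$. Flipping $\tau$ along a path that starts at the defect moves the defect to the other end. Near-solutions exist, since $H$ is connected.

\begin{defi}
A \textbf{frame} $(R,\tau^0)$ consists of $R \subseteq V$ and a near-solution $\tau^0$ with defect in $R$. The near-solutions \textbf{of the frame} are those $\tau$ with $\tau_v = \tau^0_v$ for all $v \notin R$; their defect is in $R$.

A \textbf{test} $(Y,\Pi)$ consists of $Y \subseteq R$ and a set $\Pi$ of assignments of labels to the vertices of $Y$, such that for every near-solution $\tau$ of the frame some $\pi \in \Pi$ has $\pi(v) = \tau_v$ for all $v \in Y \setminus \{d(\tau)\}$.

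A \textbf{random labelling} $\lambda$ chooses a label $\lambda(v,a)$ of $v$ uniformly and independently for all $v \in R$ and $a \in [m]$. A point $p \in [m]^R$ \textbf{passes} $(Y,\Pi)$ if $(\lambda(v,p_v))_{v \in Y} \in \Pi$.
\end{defi}

We obtain tests in two ways.

\paragraph{Standard tests.} Let $H[R]$ be $s$-robust, and let $X \subseteq R$ with $|X| \le s$. The \emph{standard test} on $X$ accepts the assignments $(\tau_v)_{v \in X}$, for near-solutions $\tau$ of the frame with $d(\tau) \notin X$. This is a test: a defect $d \in X$ can be moved to $R \setminus X$ along a path in $H[R]$ avoiding $X \setminus \{d\}$. Every point passes the standard test on $\emptyset$.

\paragraph{Restrictions.} Let $\tau^1$ be a near-solution of $(R,\tau^0)$ with defect in $R' \subseteq R$. The \emph{restriction} of a test $(Y,\Pi)$ accepts those assignments on $Y \cap R'$ which are in $\Pi$ when extended by $\tau^1_v$ for $v \in Y \setminus R'$. This is a test for $(R',\tau^1)$, because the near-solutions of that frame are near-solutions of $(R,\tau^0)$. If $\lambda(v,p_v) = \tau^1_v$ for all $v \in R \setminus R'$, then $p$ passes the test iff $p|_{R'}$ passes the restriction.

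\subsection{Spread sets of points}\label{sec:spread}

Put $\beta := 2^{-2|E|-1}$.

\begin{lem}\label{lem:conc}
Consider $\emptyset \ne Q \subseteq [m]^R$ and $U \subseteq R$, such that for all $v \in U$ and $a \in [m]$ at most $2m^{-\ve}|Q|$ points of $Q$ have $p_v = a$. For each $p \in Q$ prescribe labels for some vertices $v \in U$. Except with probability $\exp(-\beta^2 m^\ve / |V|)$, at least $\beta|Q|$ points $p$ have all these $\lambda(v,p_v)$ as prescribed.
\end{lem}
\begin{proof}
The fraction of such points has expectation at least $2\beta$. Changing $\lambda(v,a)$ changes it by at most the fraction $q_{va}$ of points with $p_v = a$. We have $\sum_{v \in U, a} q_{va}^2 \le 2|V|m^{-\ve}$, and McDiarmid's inequality applies.
\end{proof}

\subsection{Constructing closed sets}\label{sec:construct}

Fix $s^* \ge 1$ and $0 < \gamma \le 1/4$. Put $\ve := \gamma/(s^*+1)$, and assume $L \ge s^* + 8(s^*+1)/\gamma$.

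\begin{thm}\label{thm:method}
Let $(R,\tau^0)$ be a frame where $H[R]$ has type $(s_1,\dots,s_j)$, with all $s_i \le s^*$. Consider the following data:
\begin{itemize}
\item a clause-set $G$ with probe sets satisfying $|\Lambda_i| \le m^{s_i + 1 - 3\gamma}$;
\item a set $W \subseteq [m]^R$ with $|W| \ge m^{|R| - \gamma}$, and a model $M_p$ of $G$ for each $p \in W$;
\item a test $T(x,p)$ for each $p \in W$ and each literal $x$ false in $M_p$.
\end{itemize}
Call a literal $x$ \textbf{cleared} if every $p \in W$ with $x$ false in $M_p$ fails $T(x,p)$. For a random labelling, the set of cleared literals is contained in a $j$-closed set, except with probability $(c(G) + n(G) + 1) \cdot 2^{-\Omega(m^\ve)}$. The hidden constant depends only on $H$, $s^*$, $\gamma$ and $j$.
\end{thm}
\begin{proof}
We use induction on $j$. Put $s := s_j$. Steps 1 and 2 do not depend on the labelling.

\medskip\noindent\textbf{Step 1: Pieces.}
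A \emph{piece with kernel} $X \subseteq R$ is a set $Q \subseteq [m]^R$ such that:
\begin{itemize}
\item $|X| \le s$, and all points of $Q$ agree on $X$;
\item $|Q| \ge m^{|R|-s-1}$;
\item for $v \notin X$ and $a \in [m]$, at most $m^{-\ve}|Q|$ points have $p_v = a$.
\end{itemize}
Every set of at least $m^{|R|-s-1+\gamma}$ points contains a piece. To see this, restrict to $p_v = a$ and add $v$ to the kernel, as long as the last condition is violated. After $i \ge 1$ steps more than $m^{|R|-s-1+\gamma-i\ve}$ points remain, but at most $m^{|R|-i}$. Since $(s+1)\ve \le \gamma$, there are at most $s$ steps.

\medskip\noindent\textbf{Step 2: Removing exceptional points.}
Start with $W_0 := W$, and let $W_x$ always denote the set of $p \in W_0$ with $x$ false in $M_p$. Suppose there are $x \in \Lambda_j$ and $p \in W_x$ such that no piece $Q \subseteq W_x$ agrees with $p$ on its kernel. Then remove $p$ from $W_0$ and charge it to $x$. Repeat as long as possible.

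The points charged to $x$ contain no piece: when the first point of such a piece was removed, the whole piece was still inside $W_x$. By Step 1, at most $|\Lambda_j| \cdot m^{|R|-s-1+\gamma} \le m^{|R|-2\gamma}$ points are removed. So $|W_0| \ge m^{|R|-\gamma}/2$, and as $2m^{\gamma-1} \le m^{-\ve}$, the set $W_0$ is a piece with empty kernel.

For each $x \in \Lambda_j$ and $p \in W_x$ choose a piece $Q(x,p) \subseteq W_x$ that agrees with $p$ on its kernel, and let $T'(x,p)$ be the standard test on this kernel. For $x \notin \Lambda_j$ put $T'(x,p) := T(x,p)$. The \emph{chosen pieces} are the $Q(x,p)$ and $W_0$. There are $m^{O(1)}$ of them.

\medskip\noindent\textbf{Step 3: The set $\Delta$.}
Let $\Delta$ be the set of literals $x$ such that every $p \in W_x$ fails $T'(x,p)$. Call a piece \emph{alive} if its points pass the standard test on its kernel. Then $W_0$ is alive, and for every $x \in \Lambda_j \setminus \Delta$ there is an alive chosen piece inside $W_x$. We use the following fact.

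\begin{quote}
$(*)$ Let a test be assigned to each point of a piece $Q$, independently of $\lambda$. Except with probability $2^{-\Omega(m^\ve)}$, if $Q$ is alive, then some point of $Q$ passes its test.
\end{quote}

To prove it, reveal the labels at the kernel $X$. If $Q$ is alive, then the labels of its points on $X$ are the $\tau_v$, for some near-solution $\tau$ of the frame with $d(\tau) \notin X$. For a point with test $(Y,\Pi)$, take $\pi \in \Pi$ agreeing with $\tau$ on $Y \setminus \{d(\tau)\}$, and hence on $Y \cap X$. Prescribe the labels of $\pi$ on $Y \setminus X$, and apply Lemma \ref{lem:conc} with $U = R \setminus X$.

\medskip\noindent\textbf{Step 4: Cleared literals are in $\Delta$.}
For $x \notin \Lambda_j$ this holds by definition. For $x \in \Lambda_j$ apply $(*)$ to the pieces $Q(x,p)$, with the tests $T(x,\cdot)$. If $x \notin \Delta$, then one of these pieces is alive, and so $x$ is not cleared.

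\medskip\noindent\textbf{Step 5: No clause is falsified.}
For a chosen piece $Q$, let $\Delta_Q$ be $\Delta$ together with all literals that are true in $M_p$ for every $p \in Q$. We claim that $\Delta_Q$ is $0$-closed if $Q$ is alive.

Let $C$ be a clause of $G$ or a complementary pair of literals. For each $p \in Q$ choose $y_p \in C$ true in $M_p$, and assign to $p$ the test $T'(\ol{y_p},p)$. By $(*)$ some $p$ passes, so $\ol{y_p} \notin \Delta$. As $\ol{y_p}$ is false in $M_p$, we get $\ol{y_p} \notin \Delta_Q$, which proves the claim.

Taking $Q = W_0$, we see that $\Delta$ is $0$-closed. For $x \in \Lambda_j \setminus \Delta$ we have $\Delta \cup \{\ol{x}\} \subseteq \Delta_Q$ for an alive chosen piece $Q \subseteq W_x$. This finishes the case $j = 1$. For $j \ge 2$ it remains to show that for every alive chosen piece $Q$, the set $\Delta_Q$ lies in a $(j-1)$-closed set.

\medskip\noindent\textbf{Step 6: Finding an almost uniform copy.}
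Let $Q$ have kernel $X$, and let $p$ be uniform in $Q$. The \emph{deficiency} of $R' \subseteq R$ is $|R'| \log m$ minus the entropy of $p|_{R'}$. The deficiency of $R$ is at most $(s+1) \log m$. By subadditivity of entropy, the same bound holds for the sum of the deficiencies of the $L$ disjoint subgraphs of type $(s_1,\dots,s_{j-1})$. At least $L - s$ of them avoid $X$. So one of these, with vertex set $R'$, has deficiency at most $(\gamma/8) \log m$.

Call $w \in [m]^{R'}$ \emph{heavy} if $\Pr[p|_{R'} = w] > m^{-|R'| + \gamma/2}$. There are at most $m^{|R'| - \gamma/2}$ heavy $w$. If their total probability is $q$, then the deficiency of $R'$ is at least $q(\gamma/2) \log m - 1$. Hence $q \le 1/2$ for large $m$. Let $Q^* \subseteq Q$ consist of the points whose restriction to $R'$ is not heavy. Then $|Q^*| \ge |Q|/2$.

\medskip\noindent\textbf{Step 7: Descending into the copy.}
Reveal the labels at $X$, and suppose that $Q$ is alive, as witnessed by $\tau$. Since $H[R] - X$ is connected, we can move the defect of $\tau$ into $R'$ along a path avoiding $X$. Let $\tau^1$ be the result.

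Now reveal the labels at $R \setminus (R' \cup X)$. By Lemma \ref{lem:conc}, except with probability $2^{-\Omega(m^\ve)}$, at least $\beta|Q^*|$ points $p \in Q^*$ satisfy
\[
\lambda(v,p_v) = \tau^1_v \quad \text{for all } v \in R \setminus R'.
\]
Let $W'$ be the set of their restrictions to $R'$. None of these is heavy, so
\[
|W'| \ge (\beta/2)\, m^{|R'| - \gamma/2} \ge m^{|R'| - \gamma}.
\]
For each $w \in W'$ pick one such point $p$ with $p|_{R'} = w$. Give $w$ the model $M_p$ and the restrictions of the tests $T'(x,p)$.

These data do not depend on the labels at $R'$, so the induction hypothesis applies to them, with the frame $(R',\tau^1)$. Every literal of $\Delta$ is cleared for these data, since restriction preserves failing. Every literal that is true throughout $Q$ is cleared vacuously. So $\Delta_Q$ lies in a $(j-1)$-closed set.

\medskip
Altogether we used Lemma \ref{lem:conc} at most $(c(G) + n(G) + 1) \cdot m^{O(1)}$ times, and the induction hypothesis $m^{O(1)}$ times. The union bound gives the stated probability.
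\end{proof}

\section{Separating the levels}\label{sec:sep}

We first apply Theorem \ref{thm:method} to the clause-sets of Section \ref{sec:graphs}, and then choose the graphs.

\begin{lem}\label{lem:apply}
Let $B$ have type $(t_1,\dots,t_j)$, with $\gamma$, $\ve$, $L$ as in Subsection \ref{sec:construct} for $s^* := 2\max_i t_i + 1$. Let $G$ be a clause-set such that every canonical model of $F := F(B,m)$ extends to a model of $G$. Assume
\[
|\Lambda_i| \le m^{2t_i + 2 - 3\gamma} \ \text{ for all } i, \qquad c(G) + n(G) \le 2^{m^{\ve/2}}.
\]
Then for large $m$ there is a partial assignment $\vp$ to $\var(F)$ such that $\vp * F$ is unsatisfiable and $\vp$ lies in a $j$-closed set for $G$.
\end{lem}
\begin{proof}
Let $H$ be the double of $B$. Take a frame with $R = V(H)$, let $W := [m]^R$, and let $M_p$ extend the canonical model of $p$.

For $x = \ol{e_{ua,vb}}$ let $T(x,p)$ be the test on $\{u,v\}$ accepting the pairs of labels that agree on the edge $uv$. This is a test, because a vertex of degree at least $2$ has labels with either bit on a given edge. All other literals get the standard test on $\emptyset$.

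Let $\vp$ consist of those $\ol{e_{ua,vb}}$ for which $\lambda(u,a)$ and $\lambda(v,b)$ disagree on $uv$. Such a literal is false in $M_p$ only if $p_u = a$ and $p_v = b$, so it is cleared. By Theorem \ref{thm:method}, for some $\lambda$ the assignment $\vp$ lies in a $j$-closed set.

A model of $F$ extending $\vp$ would give a point $p$ whose labels agree on all edges. These labels would form an assignment to the edges that meets all parity constraints, which is impossible.
\end{proof}

In the two proofs below we may assume $\eta \le 1/2$, and we put $\gamma := \eta/2$. Since $\ell := \ell(F) = \Theta(m^2)$, a quantity that is $O(\ell^{t+1-\eta})$ is at most $m^{2t+2-3\gamma}$ for large $m$. In each case $G$ is a representation with the stated number of variables. We assume $c(G) \le 2^{m^{\ve/3}}$ and derive a contradiction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds for (a) and (b) are Lemma \ref{lem:pack}, using $\UC_k \subseteq \PC_{k+1}$. The upper bound for (c) is Lemma \ref{lem:store}. For the lower bounds we use the full probe sets, and put $t := \theta - 1 \ge 1$.

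(a) Here $jt + 1 \le k$. Let $B := \Tow(t,\dots,t)$ with $j$ entries, so that $F(B,m) \in \UC_k$ by Lemma \ref{lem:tower}. Let $G$ be a $\UC_j$-representation with at most $\ell^{t+1-\eta}$ variables. By Lemmas \ref{lem:apply} and \ref{lem:closed}, $\rk_j$ fails to refute $\vp * G$ for some $\vp$ with $\vp * F(B,m)$ unsatisfiable, a contradiction.

(b) Here $jt \le k$. With the same tower, $F^- := F^-(B,m)$ is in $\UC_k \subseteq \PC_{k+1}$. Let $G$ be a $\PC_j$-representation of $F^-$ with at most $\ell^{t+1-\eta}$ variables, and let $C$ be the omitted choice clause. Lemma \ref{lem:apply}, applied to $G \cup \{C\}$, gives $\vp$ and a $j$-closed $\Delta \supseteq \vp$. This $\Delta$ is also $j$-closed for $G$, and so $\vp * F^-$ is satisfiable. Every model of $F^-$ extending $\vp$ falsifies $C$. Hence all literals of $\ol{C}$ are in $\vp$ or are set by $\rk_j$ on $\vp * G$. By Lemma \ref{lem:closed} we get $\ol{C} \subseteq \Delta$, a contradiction.

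(c) For any $i \ge 1$ let $B := \Band(k,kL^{i-1})$, which has type $(t,\dots,t)$ with $i$ entries. By Lemma \ref{lem:band} we have $F(B,m) \in \WC_k$. As in (a), it follows that $\WC_k$ requires exponent $k$ in $\UC_i$, and thus also in $\PC_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wc}]
The last claim is Lemma \ref{lem:split}. Let $G$ be a $\WC_j$-representation of $F(B,m)$ with $N$ variables. Consider $G^+ := G \cup \Def_j(G)$ with the probe sets of Lemma \ref{lem:store}, so that
\[
|\Lambda_1| = 2N, \qquad |\Lambda_2| \le (2N+1)^j.
\]
Every model of $G$ extends to a model of $G^+$, and $G^+$ has only polynomially many additional clauses. By Lemma \ref{lem:store}, no $\vp$ with $\vp * F(B,m)$ unsatisfiable lies in a $2$-closed set for $G^+$. So it suffices to meet the conditions of Lemma \ref{lem:apply} with two levels.

For $\WC_k$ take $B := \Band(k,kL)$, of type $(k-1,k-1)$. If $N \le \ell^{k/j - \eta}$, then both probe sets have size $O(\ell^{k-\eta})$.

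For $\UC_{j+2}$ take $B := \Tow(1,j)$, so that $F(B,m) \in \UC_{j+2}$ by Lemma \ref{lem:tower}. If $N \le \ell^{1 + 1/j - \eta}$, then $|\Lambda_1| = O(\ell^{2-\eta})$ and $|\Lambda_2| = O(\ell^{j+1-\eta})$.
\end{proof}

\section{Conclusion and open problems}

\subsection{Completing the picture}

Under the relative condition, Theorem \ref{thm:main} gives the exact price of descending within $\UC_k$, within $\PC_k$, and from $\UC_k$ to $\PC_j$. Three questions remain.
\begin{enumerate}
\item Does $\PC_{j+1}$ require an exponent above $1$ in $\UC_j$? Our towers have forced literals that need one level more than their refutations, so they do not decide this.
\item What are the thresholds with $\WC_j$ as the target? Theorem \ref{thm:wc} gives lower bounds.
\item What is the threshold from $\WC_k$ to $\UC_1$?
\end{enumerate}

\subsection{The absolute condition}

The strong Main Conjecture of \cite{GK} is still open. For the pairs in Theorem \ref{thm:main}, a general polynomial simulation would need at least $\ell^{\theta - o(1)}$ variables in the worst case. The representations of Section \ref{sec:upper} reach this number, but in general they violate the absolute condition, since setting $z_A$ to false adds the arbitrary clause $\ol{A}$. The question is whether this can be avoided.

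For $\UC_{k+1}$ against $\WC_k$, Lemma \ref{lem:split} shows that clause-sets with clauses of length at most $k$ give no separation. So for $k \ge 3$, a proof of this case of the conjecture has to show that long clauses cannot be split without raising the level.

\end{document}
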